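# The Size of Synchronized Chaos on Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider chaotic maps coupled on a tree of bounded degree, with arbitrary branching and coupling constants, and with independent noise of amplitude $\eta$ at every site. Linear stability does not decide whether the synchronized state survives this noise. We prove a sharp criterion for the full nonlinear dynamics. Every linearly stable tree has a core of one or two sites, and the synchronization error at a site $v$ is $\eta^{1+o(1)}\,{\bf E}_v[\Lambda^T]$. Here $\Lambda$ is the Lyapunov number of the map, and $T$ is the time taken to reach the core by the random walk that the couplings define. This gives exact power laws for the number of synchronized sites on Cayley trees and on randomly branching trees, and the best exponent attainable at a given degree. Under a Lipschitz condition, which for tent maps is just linear stability, the same law locates the coherent region of an arbitrarily large tree.

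PACS number(s): 05.45.Ra, 05.45.Xt

## 1. Introduction:

Coupled map lattices are among the simplest systems in which temporal chaos coexists with spatial order. The linear stability of their synchronized state is decided by the Lyapunov exponent of one map and the spectrum of the interaction matrix [1,2]. Replacing the Lyapunov number by a Lipschitz constant gives a sufficient condition for global synchronization without noise [3]. By spectral criteria, directed trees are optimal networks [4].

Gade, Cerdeira and Ramaswamy [1] showed that asymmetric coupling on a Cayley tree opens a spectral gap, so that synchronized chaos is linearly stable at every size. They left convective stability unanalysed. Their simulations suggested that a tree stays coherent for as many generations as the equivalent chain, and hence on exponentially more sites. They expected similar behaviour under random branching.

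For chains, Aranson, Golomb and Sompolinsky [5] had found that noise limits coherence to a length logarithmic in the noise level. The spatial growth responsible for this is described by comoving and spatial Lyapunov exponents [6]. Recently Baia, Bagnoli, Matteuzzi and Pikovsky [7] studied logistic maps on a Cayley tree with one-way coupling, which reduces to a chain, and computed the spatial exponent numerically. Related amplification occurs in vehicle platoons [8] and in non-normal oscillator networks [9]. These treatments use linear equations and simulation. We know of no nonlinear proof of the coherence length for the model of [5], and of no formula for a general tree.

Here we supply both. Each site has an amplification factor $Z_v$, computable by a continued fraction. Up to a factor $\eta^{o(1)}$, the tree stays synchronized within a tolerance $\delta=\eta^a$ if and only if $\max_vZ_v<\delta/\eta$. Theorem 1 proves this from linear stability alone, over any sufficiently large multiple of the time $\ln(1/\eta)$. It covers discontinuous piecewise linear maps and almost every chaotic quadratic map. Theorem 2 treats larger trees and later times, when errors of order one can feed back on the coherent region.

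Section 2 defines the model and Section 3 constructs $Z_v$. Sections 4 and 5 prove the two theorems. Section 6 counts the synchronized sites.

## 2. The Model:

Take a finite tree in which each site has at most $B+1$ neighbours. The evolution rule is
$$x_v(t+1)=\sum_wP_{vw}f(x_w(t))+\eta\,\xi_v(t).\tag{1}$$
The $\xi_v(t)$ are independent, with a fixed density of bounded variation supported in $[-1,1]$.

The interaction matrix $P$ is stochastic, and $P_{vw}=0$ unless $w=v$ or $w$ is a neighbour of $v$. We allow two kinds of coupling. In *two-way* coupling, $P_{vw}>0$ for all neighbours. In *one-way* coupling, there is an autonomous root, and every other site depends only on itself and its parent.

Let $\pi$ be the stationary probability vector of $P$. Write $\langle g\rangle=\sum_v\pi_vg_v$ and $\|g\|^2=\langle g^2\rangle$. Since there are no loops, a two-way $P$ is self-adjoint for this norm. For one-way coupling, $\pi$ is concentrated at the root.

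The map $f$ sends a compact interval $J$ into a compact subinterval of its interior. It is $C^2$, with bounded first and second derivatives, off a finite set $S$ of break points. It has an ergodic, absolutely continuous invariant probability measure $\mu$ with
$$\ln|f'|\in L^1(\mu),\qquad\lambda=\int\ln|f'|\,d\mu>0,\qquad\Lambda=e^\lambda .$$
We assume one of two conditions.

**(A)** $S$ is empty, and $x\mapsto f(x)+\eta\zeta$ has a stationary measure which tends to $\mu$ in total variation as $\eta\to0$. The convergence is uniform over noises $|\zeta|\le1$ whose densities obey any fixed bound. In this case we set $\alpha=1$.

**(B)** The density $\phi$ of $\mu$ satisfies $\int|\phi(x+h)-\phi(x)|\,dx\le C|h|^\alpha$ for some $\alpha\in(0,1]$.

Shen's theorem [10] gives (A) for $f(x)=\beta-x^2$, $0<\beta<2$, whenever $\sum_n|(f^n)'(\beta)|^{-1}<\infty$. This includes almost every such parameter with no attracting cycle [11]. Piecewise expanding maps have invariant densities of bounded variation [12]. Thus (B) holds with $\alpha=1$ for $\beta x\bmod1$ with $\beta>1$, and for the tent maps $1-\beta|x|$ with $1<\beta<2$. It holds with $\alpha=1/2$ for $4x(1-x)$, extended slightly beyond $[0,1]$ by its absolute value.

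Our assumption on the coupling is the linear stability criterion of [1], with a fixed margin:
$$\text{every eigenvalue of }P\text{ except the simple eigenvalue }1\text{ has modulus at most }\rho,\qquad\Lambda\rho<1.\tag{2}$$

Put $\ell=\ln(1/\eta)$ and $\delta=\eta^a$, with $0<a<1$ fixed. The tree may depend on $\eta$. All constants and all limits $\eta\to0$ are uniform over trees with the given $B$ and $\rho>0$. We write $X\lesssim Y$ for $X\le\eta^{-o(1)}Y$, where the $o(1)$ is deterministic and uniform.

The collective variable is $m(t)=\langle x(t)\rangle$, and the synchronization error is $y_v=x_v-m$. Define
$$r_v=f(x_v)-f(m)-f'(m)y_v,\qquad R=\langle r\rangle,$$
$$G_jg=P^jg-\langle g\rangle,\qquad A(t,j)=\prod_{i=1}^jf'(m(t-i)).$$
Then (1) gives the exact equations
$$m(t+1)=f(m(t))+R(t)+\eta\langle\xi(t)\rangle,\tag{3}$$
$$y(t)=A(t,n)P^ny(t-n)+\sum_{j=0}^{n-1}A(t,j)\big[G_{j+1}r(t-1-j)+\eta\,G_j\xi(t-1-j)\big].\tag{4}$$
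Let $d=\min(1,{\rm dist}(m,S))$. Treating $|y_v|<d$ and $|y_v|\ge d$ separately, we get
$$|r_v|\le Cy_v^2/d^2,\qquad\text{and}\qquad|r_v|\le Cy_v^2/d\quad\text{if }f\text{ is Lipschitz}.\tag{5}$$

## 3. Amplification Along the Branches:

Set $\Lambda_0=\Lambda$ (Section 5 uses a larger value), and fix constants with
$$\Lambda_0<\Lambda_1<1/\rho_1<1/\rho .$$
A *core* is a set $O$, consisting of one site or two neighbouring sites, with two properties:

- the restriction $Q$ of $P$ to the sites outside $O$ has spectral radius at most $\rho_1$;
- each $o\in O$ has $\pi_o\ge\pi_*:=(1-\rho_1)(\rho_1-\rho)/2$.

Our construction is modelled on the characteristic vertices and Perron branches of a tree [13]. Hitting times of a central site, split into edge crossings, are used in [14] to study mixing times.

**Lemma 1.** *Every tree satisfying (2) has a core.*

*Proof.* For one-way coupling take the root. Otherwise, call a set of sites *slow* if the restriction of $P$ to it has spectral radius greater than $\rho_1$.

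At most one branch at any site is slow. Indeed, the Perron vectors of two slow branches would have disjoint, non-adjacent supports. Some combination of them would have mean zero and Rayleigh quotient above $\rho_1$, contrary to (2).

If some site has no slow branch, let it be $O$. If not, each site points to the neighbour in its slow branch. There are more arrows than edges, so two neighbours point to each other; let them be $O$. In both cases no component of the complement of $O$ is slow.

For $o\in O$, let $U$ be the union of the components attached to $o$. Since $\langle1_UP1_U\rangle\le\rho_1\pi(U)$, the stationary flow from $U$ to $o$ is at least $(1-\rho_1)\pi(U)$. This flow is at most $\pi_o$, so
$$\pi_o\ge\tfrac12(1-\rho_1)\,\pi(U\cup\{o\}).\tag{6}$$
If $O=\{o\}$, the last factor is 1. Otherwise $U\cup\{o\}$ is slow. For $g$ supported there,
$$\langle gPg\rangle\le\langle g\rangle^2+\rho\|g\|^2\le\big[\pi(U\cup\{o\})+\rho\big]\|g\|^2,$$
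so that factor exceeds $\rho_1-\rho$. ∎

Fix any core and orient the tree away from it. Let $|v|$ be the distance from $v$ to $O$, and $u^-$ the parent of $u$. Let $X_j$ be the Markov chain with transition matrix $P$, and $T$ its hitting time of $O$. Let $\tau_u$ be the time it takes to go from $u$ to $u^-$. For $1\le s\le\Lambda_1$ define
$$z_u(s)={\bf E}\,s^{\tau_u},\qquad Z_v(s)={\bf E}_v\,s^T=\prod_uz_u(s).$$
The product runs over the $|v|$ sites outside $O$ on the path from $v$ to $O$, whose crossing times are independent. The *amplification factor* is $Z_v=Z_v(\Lambda)$, and we write $z_u=z_u(\Lambda)$. Conditioning on the first step gives
$$z_u=\frac{\Lambda P_{uu^-}}{1-\Lambda P_{uu}-\Lambda\sum_{w:\,w^-=u}P_{uw}z_w}.\tag{7}$$
Thus $Z_v$ depends on the side branches along the path as well as on its length.

We have ${\bf P}(\tau_u=j+1)\le(Q^j)_{uu}\le\rho_1^j$. With $M=\Lambda_1/(1-\Lambda_1\rho_1)$, it follows that
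$$s\le z_u(s)\le M,\qquad0\le z_u'(s)\le C,\qquad\|Z(s)\|\le1+M.\tag{8}$$
The last bound uses $Z(s)=s(1-sQ)^{-1}P1_O$ outside $O$.

If $Z_v\le1/\eta$ then $|v|\le\ell/\lambda$. We can therefore fix $n=\lceil K_1\ell\rceil$, with $K_1$ constant, such that
$$(\Lambda_0/\Lambda_1)^nZ_v(\Lambda_1)\le\eta^2\qquad\text{whenever }Z_v\le1/\eta.\tag{9}$$
Also fix $\sigma\in(0,\tfrac12]$ with $\Lambda M^\sigma\le\Lambda_1$.

**Lemma 2.**

*(a) If $|g|\le Z(s)$ at every site, then $|(G_jg)_v|\le Cs^{-j}Z_v(s)$.*

*(b) If $|g|\le Z^{1+\sigma}$ at every site, then $|(G_jg)_v|\le C(1+|v|)\Lambda^{-j}Z_v^{1+\sigma}$.*

*(c) Let $v\notin O$ and $Z_v\le1/\eta$. Let the path from $v$ enter the core by the edge from $u$ to $o$, and put $\psi=1_u-(\pi_u/\pi_o)1_o$. For fixed $\kappa\in(0,1)$ and small $\eta$, some $j<n$ satisfies $\Lambda^j|(P^j\psi)_v|\ge\eta^\kappa Z_v$.*

*Proof.* Since $T\ge|v|$ and $Z_v\le M^{|v|}$, we have $Z^{1+\sigma}\le Z(\Lambda_1)$. So $\|g\|\le C$ in both (a) and (b), and at the cost of a constant we may assume $\langle g\rangle=0$. At a core site, $|(P^ig)_o|\le\rho^i\|g\|/\sqrt{\pi_*}$. The strong Markov property gives
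$$|(P^jg)_v|\le{\bf E}_v\big[|g_{X_j}|;T>j\big]+C\,{\bf E}_v\big[\rho^{\,j-T};T\le j\big].$$
The second term is at most $Cs^{-j}Z_v(s)$, because $\rho<1/s$. In case (a), the first term is at most a constant times
$${\bf E}_v[Z_{X_j}(s);T>j]=s^{-j}{\bf E}_v[s^T;T>j]\le s^{-j}Z_v(s).$$

For (b), note that $Z_{X_j}\le Z_vM^{\tau_u}$ while the chain is crossing from $u$ to $u^-$. Summing over the sites $u$ of the path,
$${\bf E}_v[Z_{X_j}^{1+\sigma};T>j]=\Lambda^{-j}{\bf E}_v[\Lambda^TZ_{X_j}^\sigma;T>j]\le\Lambda^{-j}Z_v^\sigma\sum_u{\bf E}_v[\Lambda^TM^{\sigma\tau_u}].$$
By independence of the crossings, each term of the sum is at most $MZ_v$.

For (c), observe that $\langle\psi\rangle=0$ and $|\psi|\le1/\pi_*$. Put $H_w(s)=\sum_js^j(P^j\psi)_w$. For two-way coupling,
$$|(P^j\psi)_u|\le\rho^j\|\psi\|/\sqrt{\pi_u}\le C\rho^j.$$
For one-way coupling, $(P^j\psi)_u=(P_{uu})^j\le\rho^j$. So the functions $H_u$ are analytic and uniformly bounded on $|s|<\Lambda_1$, with $H_u(0)=1$. By Montel's theorem and the identity theorem, the maximum of $|H_u|$ on any fixed interval $[\Lambda-\epsilon,\Lambda]$ is bounded away from zero. By (8), we can take $\epsilon$ so small that $Z_v(s)\ge\eta^{\kappa/2}Z_v$ on this interval.

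Since $\psi$ vanishes on the descendants of $u$, conditioning on the first visit to $u$ gives $H_v(s)=Z_v(s)H_u(s)/z_u(s)$. Hence
$$\sum_j\Lambda^j|(P^j\psi)_v|\ge c\,\eta^{\kappa/2}Z_v .$$
By (a) with $s=\Lambda_1$ and (9), the terms with $j\ge n$ contribute at most $C\eta^2$. One of the remaining $n=O(\ell)$ terms is therefore at least $\eta^\kappa Z_v$. ∎

## 4. Coherent Patterns and Their Stability Under Noise:

The errors act on the collective variable through $R$, and chaos amplifies this action. So $m(t)$ cannot be regarded as a prescribed orbit of $f$. We first study a single noisy map, and then compare $m$ with it in distribution.

Given a function $\kappa_\eta\to0$, call a sequence $m(t)$ *typical* on a time interval if, throughout that interval and for all products taken within it,
$${\rm dist}(m(t),S)\ge\eta^{\kappa_\eta},\qquad\eta^{\kappa_\eta}\le\Lambda^{-j}|A(t,j)|\le\eta^{-\kappa_\eta}.$$
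Along a typical sequence, (5) gives $|r_v|\lesssim y_v^2$.

**Lemma 3.** *Fix $K$. Let $\tilde m(t+1)=f(\tilde m(t))+\eta\langle\xi(t)\rangle$, where the law of $\tilde m(t_0)$ is within $o(1)$ of $\mu$ in total variation. For a suitable $\kappa_\eta\to0$, the sequence $\tilde m$ is typical on $[t_0,t_0+K\ell]$ with probability tending to one.*

*Proof.* We have $|\langle\xi\rangle|\le1$, and its density is at most $C/\pi_*$. Under (A), the law of $\tilde m(t)$ therefore stays within $o(1)$ of $\mu$ for all time. Under (B), its distance from $\mu$ grows by at most $C\eta^\alpha$ per step. Also, (B) implies that intervals of length $h$ have $\mu$-measure at most $Ch^\alpha$, so $\ln{\rm dist}(\cdot,S)$ is integrable.

Cut the time interval into a bounded number of pieces of length at most $c\ell$, where $(1+\sup|f'|)^{c\ell}\le\eta^{-1/2}$. In each piece, start a noiseless orbit from the initial value of $\tilde m$. By Birkhoff's theorem, with probability tending to one, its partial sums of $\ln|f'|-\lambda$ are $o(\ell)$, and both $|f'|$ and the distance to $S$ are at least $\eta^{o(1)}$ along it.

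By induction, the noisy orbit stays within $\eta^{1/2}$ of this orbit and on the same branch of $f$. The two values of $\ln|f'|$ then differ by at most $\eta^{1/3}$ at each step. Adding the pieces proves the claim with any fixed $\kappa>0$ in place of $\kappa_\eta$. Now let $\kappa$ decrease slowly to zero. ∎

To compare $m$ with such an orbit, we absorb $R$ into the noise at one core site $o$. For $t\ge t_0$ put
$$\tilde\xi(t)=\xi(t)+\frac{R(t)\,{\bf 1}\{|R(t)|\le\eta^{3/2}\}}{\eta\pi_o}\,1_o,\qquad\tilde m(t+1)=f(\tilde m(t))+\eta\langle\tilde\xi(t)\rangle,\tag{10}$$
with $\tilde m(t_0)=m(t_0)$. By (3), $m=\tilde m$ for as long as $|R|\le\eta^{3/2}$.

The shift in (10) is determined by the past and is at most $C\eta^{1/2}$. The noise density has bounded variation. Hence, given $x(t_0)$, the law of $j$ steps of $\tilde\xi$ is within $Cj\eta^{1/2}$, in total variation, of the law of the original noise. Over $O(\ell)$ steps we may thus compute probabilities as if $\tilde\xi$ had that law, with an error $o(1)$.

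The next lemma turns an upper bound on the errors into a matching lower bound.

**Lemma 4.** *Fix $\varepsilon\in(0,1)$ and put $\kappa=\varepsilon\sigma/8$. There is an integer $N$ with the following property. Let $t_0\le t_*\le t_0+O(\ell)$. Suppose that, on $[t_*,t_*+Nn]$, the sequence $m=\tilde m$ is typical and $|y_w|\le\eta^{1-\kappa}Z_w$ at all sites. Then, outside an event of probability $o(1)$,*
$$\max_{1\le i\le N}|y_v(t_*+in)|\ge\eta^{1+\varepsilon}Z_v\qquad\text{for all }v\notin O\text{ with }\eta Z_v\le\eta^\varepsilon.$$

*Proof.* At the times $t=t_*+in$, consider
$$Y_v(t)=\eta\sum_{j<n}A(t,j)\big(G_j\tilde\xi(t-1-j)\big)_v,$$
with $A$ computed along $\tilde m$. Equation (4) differs from this in three ways.

- Its first term is $\lesssim\eta^2$, by Lemma 2(a) with $s=\Lambda_1$ and (9).
- Replacing $\xi$ by $\tilde\xi$ costs $\lesssim\eta^{3/2}Z_v$, by Lemma 2(a).
- The errors are bounded, so $|r_w|\lesssim|y_w|^{1+\sigma}$. By Lemma 2(b), the terms containing $r$ are $\lesssim(\eta^{1-\kappa}Z_v)^{1+\sigma}\le\eta^{1+6\kappa}Z_v$.

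Thus $|y_v-Y_v|\lesssim\eta^{1+6\kappa}Z_v$. Since $4\kappa<\varepsilon$, it suffices to show that $|Y_v|>2\eta^{1+4\kappa}Z_v$ at one of the $N$ times. This concerns only $m(t_0)$ and $\tilde\xi$, so we give $\tilde\xi$ the independent law.

Fix $v$, and take $u,o,j$ from Lemma 2(c). At each of the $N$ times $t-1-j$, replace $(\tilde\xi_u,\tilde\xi_o)$ by the coordinates
$$\tilde\xi_u,\qquad\tilde\xi_o+(\pi_u/\pi_o)\tilde\xi_u .$$
These have bounded joint density and bounded range. Varying the first coordinate moves $\tilde\xi$ along $\psi$. This changes neither the sequence $\tilde m$ nor the other $N-1$ values of $Y_v$. It changes $Y_v(t)$ linearly, with slope $\eta A(t,j)(P^j\psi)_v$. For typical $\tilde m$, the modulus of this slope is at least $\eta^{1+2\kappa}Z_v$.

The inequality $|Y_v(t)|\le2\eta^{1+4\kappa}Z_v$ therefore confines the first coordinate to an interval of length $4\eta^{2\kappa}$. By Fubini's theorem, the probability that $\tilde m$ is typical and all $N$ inequalities hold is at most $(C\eta^{2\kappa})^N$. The degrees are bounded and $|v|\le\ell/\lambda$, so there are at most $\eta^{-C}$ sites $v$ to consider. A large fixed $N$ completes the proof. ∎

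We can now state the criterion for synchronization. For an observation interval $W$, let $\Delta_v=\max_{t\in W}|y_v(t)|$.

**Theorem 1.** *Assume (2), and start all sites at a common value drawn from $\mu$. Fix $\varepsilon\in(0,1)$, and let $W=[0,K\ell]$ with $K$ any sufficiently large constant. With probability tending to one as $\eta\to0$, the following hold.*

*(i) If $\max_vZ_v\le\eta^{\varepsilon}\,\delta/\eta$, then $\Delta_v\le\delta$ at every site, and for every $v\notin O$,*
$$\eta^{1+\varepsilon}Z_v\le\Delta_v\le\eta^{1-\varepsilon}Z_v.\tag{11}$$

*(ii) If $\max_vZ_v\ge\eta^{-\varepsilon}\,\delta/\eta$, then $\Delta_v>\delta$ at some site.*

*Proof.* Use (10) with $t_0=0$. By Lemma 3 we may assume that $\tilde m$ is typical on $W$. Let $t_\delta$ be the first time at which some $|y_v|$ exceeds $\delta$.

Suppose that $m=\tilde m$ up to a time $t\le\min(t_\delta,K\ell)$. Let $D$ be the maximum of $|y_v|/Z_v$ over all sites and all times up to $t$. Before time $t$ we have $|r_v|\lesssim\delta DZ_v$. Apply (4) back to time 0, where $y=0$. Lemma 2(a) gives $D\lesssim\eta+\delta D$, so $D\lesssim\eta$. Then $|R(t)|\lesssim\eta^2\|Z\|^2\lesssim\eta^2$, and hence $m(t+1)=\tilde m(t+1)$. By induction,
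$$m=\tilde m\quad\text{and}\quad|y_v|\lesssim\eta Z_v\qquad\text{up to time }\min(t_\delta,K\ell).\tag{12}$$

In case (i), (12) gives $|y_v|\lesssim\eta^\varepsilon\delta$, which rules out $t_\delta\le K\ell$. The upper bound in (11) is then (12), and the lower bound is Lemma 4.

In case (ii), we may decrease $\varepsilon$ so that $\varepsilon<a/3$. Along an edge $Z$ changes by a factor of at most $M$. So some $v\notin O$ has $\eta^{-\varepsilon}\delta\le\eta Z_v\le M\eta^{-\varepsilon}\delta$. If $t_\delta>K\ell$, then (12) and Lemma 4, applied with $\varepsilon/2$, give $\Delta_v\ge\eta^{-\varepsilon/2}\delta>\delta$. This is a contradiction. ∎

For piecewise linear maps with slopes $\pm\Lambda$, such as those used in [1], synchronization in case (i) lasts much longer. While $m$ stays farther than $\delta$ from $S$, induction using (4), (9) and Lemma 2(a) gives $r=0$ and $|y_v|\le C\ell\eta Z_v<\delta$. During this time $m$ is exactly a single noisy orbit. Such an orbit comes within $\delta$ of $S$ before time $t$ with probability at most $Ct(\delta+t\eta)$. The tree therefore stays synchronized until time $\eta^{-c}$, with probability tending to one, for every $c<\min(a,\frac12)$.

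## 5. The Coherent Region of a Large Tree:

Beyond the critical size, the outer sites may have errors of order one, and these act back on the interior. We show that they do not displace the edge of the coherent region, provided that $f$ has a Lipschitz constant $L$ with
$$L\rho<1.\tag{13}$$
For tent maps $L=\Lambda$, so (13) is the same as (2). In this section we take $\Lambda_0=L\ge\Lambda$ in the construction of Section 3.

**Theorem 2.** *Assume (13), with no restriction on the size of the tree. Fix $\varepsilon\in(0,1)$ and any sufficiently large constant $K$. Let $t_0\ge K\ell$ and $W=[t_0+K\ell,\,t_0+2K\ell]$. Let $E$ be the event that (11) holds at every $v\notin O$ with $\eta Z_v\le\eta^\varepsilon$.*

*(i) For every initial state, every such $t_0$ and every choice of $\kappa_\eta\to0$, the probability that $m$ is typical on $[t_0,t_0+2K\ell]$ and $E$ fails tends to zero.*

*(ii) For the initial state of Theorem 1 and $t_0\le\eta^{-\alpha/4}$, the probability of $E$ tends to one.*

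*Proof.* The usual contraction estimate [3] gives $\|y(t+1)\|\le L\rho\|y(t)\|+\eta$. Hence, for $t\ge t_0$,
$$\|y\|\le C\eta,\qquad|R|\le C\eta,\qquad|y_o|\le C\eta\quad(o\in O).\tag{14}$$
If either $m$ or $\tilde m$ is typical, then by induction $|R|\lesssim\eta^2$ and the two coincide. Assume this.

Let $D_w(t)=|f(x_w)-f(m)|/|y_w|\le L$, with $D_w=0$ if $y_w=0$. Outside the core, (1), (3) and (14) give
$$|y_v(t+1)|\le\sum_wQ_{vw}D_w(t)|y_w(t)|+C\eta .$$
We iterate this $n$ times. For $Z_v\le1/\eta$, the leftover term is at most $|J|L^n{\bf P}_v(T>n)$, which is $O(\eta^2)$ by Markov's inequality and (9). Thus
$$|y_v(t)|\le C\eta^2+C\eta\sum_{j<n}{\bf E}_v\Big[\prod_{l=1}^jD_{X_l}(t-l);\,T>j\Big].\tag{15}$$

Replacing every $D_w$ by $L$ would give $Z_v(L)$ in place of $Z_v$. To obtain the correct exponent, we enlarge the controlled region in stages. Fix a small $\kappa>0$ and let $I_i=\{w:Z_w\le\eta^{-i\kappa}\}$. We show by induction, with $C_1\ge1$ independent of $\kappa$, that
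$$|y_w(t)|\le\eta^{1-C_1\kappa}Z_w\qquad\text{for }w\in I_i,\quad t_0+in\le t\le t_0+2K\ell.\tag{16}$$
Since $I_0=O$, the case $i=0$ follows from (14).

Suppose that (16) holds for some $i$ with $(i+C_1+1)\kappa\le1$. On $I_i$ we then have $|y_w|\le\eta^\kappa$. By (5) and typicality, $D_w\le|f'(m)|(1+\eta^{\kappa/2})$ there.

Put $k=\lceil\kappa\ell\rceil$. Call a site *exposed* if it is within distance $k$ of the complement of $I_i$. Let $s_w=L$ at exposed sites and $s_w=\Lambda$ elsewhere. Divide the path $X_1,\dots,X_j$ into a bounded number of blocks of length at most $k$. A block contained in $I_i$ contributes $\lesssim\Lambda^{\rm length}$ to the product in (15). Any other block consists entirely of exposed sites. So on $\{T>j\}$,
$$\prod_{l\le j}D_{X_l}(t-l)\lesssim\prod_{l\le T}s_{X_l}.$$

For $v\in I_{i+1}$, the expectation of the right side factors over the crossings from $u$ to $u^-$. These are of two kinds.

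- Suppose $u$ is farther than $2k$ from the complement of $I_i$. Its crossing meets an exposed site only if $\tau_u>k$. Its factor is thus at most $z_u+M(L/\Lambda_1)^k$. There are at most $\ell/\lambda$ such factors, so their total relative correction is $1+o(1)$.
- Otherwise $M^{-2k}\eta^{-i\kappa}\le Z_u\le\eta^{-(i+1)\kappa}$. Since $Z$ grows by a factor of at least $\Lambda$ per generation, the path contains at most $C\kappa\ell$ such sites. Each has a factor of at most $M$.

Therefore (15) gives $|y_v|\lesssim\eta M^{C\kappa\ell}Z_v$. This is (16) for $i+1$, with a suitable $C_1$.

After at most $1/\kappa$ stages we reach $(i+C_1+1)\kappa>1$. Outside this last $I_i$, the trivial bound $|y_w|\le|J|$ is already smaller than $\eta^{1-(C_1+2)\kappa}Z_w$. So $|y_w|\le\eta^{1-(C_1+2)\kappa}Z_w$ at every site throughout $W$, if $K$ is large. Choose $(C_1+2)\kappa\le\varepsilon\sigma/8$. This gives the upper bound in (11), and Lemma 4 gives the lower bound. Part (i) follows.

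For (ii), by Lemma 3 and (i) it suffices to show that the law of $m(t_0)$ is within $o(1)$ of $\mu$. Now (14) holds from time 0. Use (10) from time 0, at a cost $Ct_0\eta^{1/2}=o(1)$ in total variation. By (5), $|R|\le C\eta^2/d$. So $m=\tilde m$ until $\tilde m$ comes within $C\eta^{1/2}$ of $S$. Under (A) this never happens. Under (B), with independent noise, it happens before $t_0$ with probability at most $Ct_0(\eta^{\alpha/2}+t_0\eta^\alpha)=o(1)$. In both cases the law of $\tilde m(t_0)$ is within $o(1)$ of $\mu$, as in the proof of Lemma 3. ∎

Define the *coherent region* as the connected component of $\{v:\Delta_v\le\delta\}$ that contains the core. On the event $E$, with $\varepsilon$ small, it contains $\{v:Z_v\le\eta^\varepsilon\delta/\eta\}$. It is contained in $\{v:Z_v<\eta^{-2\varepsilon}\delta/\eta\}$, because the first site beyond this set on any outward path has $\Delta_v>\delta$.

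## 6. The Number of Synchronized Sites:

Consider a rooted tree in which every site except the root has at most $B$ daughters. Such a site gives weight $h_p$ to its parent, $h_d$ to each daughter, and the remainder to itself. Put $q=Bh_d$ and $h_0=1-h_p-q\ge0$, and assume $h_p>q$. The root gives total weight at most $q$ to its daughters. For $B=2$ this includes the open boundary conditions of [1]. For all these trees we may take
$$\rho=h_0+2\sqrt{h_pq}.$$

This is immediate if $q=0$. Otherwise let $g_v=(h_p/q)^{|v|/2}$. At every site except the root, $(Pg)_v\le\rho g_v$. So deleting the root leaves spectral radius at most $\rho$, and interlacing bounds the second eigenvalue of $P$ by $\rho$. The off-diagonal part of $P$ sends $g$ to at most $2\sqrt{h_pq}\,g$, and the diagonal is nonnegative, so no eigenvalue lies below $-\rho$. By the argument for (6), the root is a core. We assume $\Lambda\rho<1$.

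**Cayley trees.** If every interior site other than the root has $B$ daughters, (7) becomes the iteration of
$$F(z)=\frac{\Lambda h_p}{1-\Lambda h_0-\Lambda qz},$$
with the value $F(1)$ at the boundary. The iterates increase to the smaller fixed point
$$z=\frac{2\Lambda h_p}{1-\Lambda h_0+\sqrt{(1-\Lambda h_0)^2-4\Lambda^2h_pq}}.\tag{17}$$
They converge geometrically, since $F'\le qz^2/h_p<1$ on $[1,z]$. Hence $Z_v/z^{|v|}$ lies between two positive constants, whatever the depth of the tree.

By Theorem 1, the critical number of generations and, for $B\ge2$, the critical number of sites are
$$k_c=(1+o(1))\frac{\ln(\delta/\eta)}{\ln z},\qquad N_c=(\delta/\eta)^{\gamma+o(1)},\qquad\gamma=\frac{\ln B}{\ln z}.\tag{18}$$
Under Theorem 2, these are also the depth and size of the coherent region of any larger Cayley tree.

The factor $z$ depends on $B$ and $h_d$ only through $q$. So the tree and the equivalent chain ($B=1$) have the same coherence length to leading order, as suggested in [1]. For the chain, (17) is the spatial growth factor of the linear theory [5,6], and (18) establishes that prediction for the nonlinear system.

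The parameters of [1] are $h_p=0.7$, $q=0.1$, $B=2$ and $\Lambda=1.26$. They give $z\approx1.62$ and $\gamma\approx1.43$. Asymptotically, a tenfold reduction of the noise adds about 4.8 generations and multiplies the number of synchronized sites by about 27. For the one-way logistic tree of [7], $\Lambda=2$ and $q=0$. The error then grows by the factor $2h_p/(2h_p-1)$ per generation, for every $h_p>\frac12$.

**Random branching.** Now let the numbers of daughters be independent and identically distributed on $\{1,\dots,B\}$, with mean greater than one. Let $Z^{(\nu)}$ be the amplification factor in the tree cut at generation $\nu$. Define $\gamma_\nu$ by
$${\bf E}\sum_{|v|=\nu}\big(Z_v^{(\nu)}\big)^{-\gamma_\nu}=1.\tag{19}$$
We claim that $\gamma_\nu$ converges to a limit $\gamma$, with $|\gamma_\nu-\gamma|\le C/\nu$, and that almost surely
$$\#\{v:Z_v\le x\}=x^{\gamma+o(1)}\qquad(x\to\infty),\tag{20}$$
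uniformly over cuts of the tree at depth at least $\ln x/\lambda$.

Cutting the tree $j$ generations below $u$ affects only crossings with $\tau_u>j$. It therefore changes $z_u$ by at most $C(\Lambda\rho_1)^j$. For $|v|=i\nu$, it follows that $\ln Z_v$ is within $Ci$ of a sum of $i$ terms $\ln Z^{(\nu)}$, computed in the successive $\nu$-generation subtrees along the path.

Distinct subtrees of this kind are independent. The sums are thus the birth times of a supercritical general branching process which never dies out. Its family sizes are bounded, and its ages at birth lie in $[\nu\lambda,\nu\ln M]$. For such a process, the number born by time $t$ is almost surely $e^{\gamma_\nu t+o(t)}$, where $\gamma_\nu$ is the Malthusian parameter (19) [15].

The error $Ci$ is at most a fraction $C/(\nu\lambda)$ of the birth time. The intermediate generations change the count by a bounded factor. Also $\gamma_\nu\le\ln B/\lambda$. Hence the upper and lower limits of $\ln\#\{v:Z_v\le x\}/\ln x$ both lie within $C/\nu$ of $\gamma_\nu$, for every $\nu$. This proves the claim.

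Consequently, under Theorem 2(ii), the coherent region of almost every such tree, cut at any depth of at least $\ell/\lambda$, has $(\delta/\eta)^{\gamma+o(1)}$ sites with probability tending to one.

**The best possible exponent.** Finally, take any tree satisfying (2), with arbitrary couplings, $N$ sites and degrees at most $B+1$, where $B\ge2$. Some site has $|v|\ge\log_BN-C$. By (8), $Z_v\ge\Lambda^{|v|}$, so $\max_vZ_v\ge cN^{\lambda/\ln B}$. Theorem 1(ii) shows that the tree can stay synchronized only if
$$N\le(\delta/\eta)^{\ln B/\lambda+o(1)}.\tag{21}$$
The Cayley tree with $h_p=1$ has $z=\Lambda$ and attains this exponent. No irregular branching or inhomogeneous coupling satisfying (2) improves on it.

## 7. Conclusions:

We have determined how much of a linearly stable tree remains synchronized under weak noise. The error at each site is governed by one quantity, the exponential moment ${\bf E}_v[\Lambda^T]$ of a hitting time. This settles, at the level of exponents, the convective stability question left open in [1]. It gives the power law (18) for Cayley trees, its analogue (20) for random trees, and the sharp bound (21).

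The results have definite limits. They hold up to factors $\eta^{o(1)}$, for a tolerance that is a power of the noise. For general maps, Theorem 1 covers times of order $\ln(1/\eta)$ and does not exclude rare later bursts. Theorem 2 needs $L\rho<1$, and for arbitrary initial states it is conditional on the collective orbit being typical. When $\Lambda\rho<1\le L\rho$, we have not decided whether errors of order one can invade the coherent region of a tree that exceeds the critical size.
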